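\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf Rotation sets of Hamiltonian diffeomorphisms\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected symplectic manifold. We prove that, when
$\dim M\ge 12$, a subset of $H_1(M;\R)$ is the rotation set of a $C^\infty$
Hamiltonian diffeomorphism if and only if it is compact, convex and contains
$0$. When $\dim M\ge 8$, every rational polytope that contains $0$ is such a
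rotation set.

In particular, the analogue of Boyland's conjecture fails on the standard
torus $\T^{2n}$ for every $n\ge4$: the rotation vector of the volume can be a
vertex of a rotation set with non-empty interior.
\end{abstract}

\section{Introduction and statements of the main results}

This paper is about the ways in which the orbits of a Hamiltonian
diffeomorphism can wind around a closed connected symplectic manifold
$(M,\omega)$. Hamiltonians are always $C^\infty$.

Let $f$ be the time one map of a Hamiltonian isotopy $(f_t)$ and let $\nu$ be
an $f$-invariant probability measure. Its rotation vector
$\rho(\nu)\in H_1(M;\R)$ is defined by
$$
\langle[\eta],\rho(\nu)\rangle=\int_M\Big(\int_{\{f_t(z)\}_{0\le t\le1}}\eta\Big)\,d\nu(z)
$$
for all closed $1$-forms $\eta$, see \cite{schw}. These vectors form the
rotation set $\Rot(f)$. It is compact and convex, and it contains $0$, which
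is the rotation vector of the normalized volume.

Two questions about rotation sets have been much studied on surfaces. The
first, which goes back to Misiurewicz and Ziemian \cite{mz}, asks which
compact convex sets occur. The second is due to Boyland: if the area does not
rotate on average and some orbit does, must other orbits rotate the opposite
way?

On $\T^2$, Boyland conjectured that the rotation vector of the area is
interior to the rotation set whenever this set has interior points. This was
proved by Addas-Zanata \cite{az} for $C^{1+\epsilon}$ diffeomorphisms and by Le
Calvez and Tal \cite{lt} for homeomorphisms. The closed annulus was treated by
Conejeros and Tal \cite{ct}. Further restrictions on the shape of rotation
sets of $\T^2$ are given in \cite{lt}.

In higher dimension, symplectic topology produces rotating orbits and measures
when the Hamiltonian is large on suitable subsets \cite{bps,pol}. It also
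shows, in many settings, that a non-contractible periodic orbit with non-zero
local Floer homology forces infinitely many periodic orbits
\cite{gurel,gg,bswx}. These results decide neither of the two questions, and
we know of no earlier answer to them for Hamiltonian diffeomorphisms in
dimension greater than two. We show that in high dimension there is no
restriction besides the obvious ones.

\begin{theorem}\label{teo1}
Suppose that $\dim M\ge12$ and let $\Delta\subset H_1(M;\R)$ be a compact
convex set containing $0$. Then there is an autonomous Hamiltonian whose time
one map $f$ satisfies $\Rot(f)=\Delta$. Moreover, for each $v\in\Delta$ there
is an orbit $z(t)$ such that
$$
\lim_{t\to+\infty}\frac1t\int_{z([0,t])}\eta=\langle[\eta],v\rangle
\quad\text{for every closed $1$-form }\eta .
$$
\end{theorem}

By the last assertion, the same set $\Delta$ is obtained if rotation sets are
defined through orbits. For polytopes fewer dimensions are needed, and we
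control all the closed orbits:

\begin{theorem}\label{teo2}
Suppose that $\dim M\ge8$ and let $v_1,\dots,v_k\in H_1(M;\R)$ be non-zero real
multiples of integral classes. Then there is an autonomous Hamiltonian whose
time one map $f$ satisfies
$$
\Rot(f)=\operatorname{conv}\{0,v_1,\dots,v_k\}.
$$
Its flow has exactly $2k$ non-contractible closed orbits, two with rotation
vector $v_i$ for each $i$. Every other ergodic measure of the flow has
rotation vector $0$.
\end{theorem}

If each $v_i$ is $\sqrt2$ times an integral class, these $2k$ orbits have
irrational periods. So we get:

\begin{corollary}
If $\dim M\ge8$ and $H_1(M;\R)\ne0$, each of the following is the rotation set
of a Hamiltonian diffeomorphism without non-contractible periodic orbits: a
non-degenerate segment with an endpoint at $0$; a simplex with non-empty
interior and a vertex at $0$; a polytope with $0$ in its interior.
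\end{corollary}

The first two examples answer Boyland's question negatively in these
dimensions. The last two contrast with Franks' theorem \cite{franks} that on
$\T^2$ every rational interior point of the rotation set comes from a periodic
orbit. We do not settle dimensions $4$ and $6$, nor the case of general convex
sets in dimensions $8$ and $10$.

The plan is as follows. On a single energy level $K^{-1}(0)$ it is easy to
prescribe the rotation vectors, because unwanted orbits can be stopped. The
difficulty lies in the other levels. We put $K$ on a symplectic submanifold
and couple it to a system with three degrees of freedom in the normal
directions, so that the flow of $K$ is followed with speed $1-\dot q_1$. The
auxiliary system is filled by invariant tori on which $\dot q_1$ has mean $1$,
except for one torus, present only when $K=0$, that contains two stationary
points. Thus the zero level of $K$ is the only one that contributes.

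Most of the work goes into making the auxiliary system smooth. Its stationary
points come from two bumps of opposite signs, whose effects on the mean value
in a cohomological equation cancel. Several ideas are borrowed. Stopping a
linear flow at a point gives a Stepanoff flow \cite{ox}. Arranging that two
modifications cancel is familiar from the plugs of Wilson, Herman and Ginzburg
(see \cite{ginz}), which in the Hamiltonian setting control one energy level.
We sum small divisors as in \cite{russ}, and we remove mean values by
counterterms in the spirit of \cite{moser}.

\section{Basic tools}

Here we construct the auxiliary system and show how it isolates an energy
level.

\subsection{Preliminaries}

Let $f$ be the time one map of a flow. Averaging an $f$-invariant measure
along the flow does not change its rotation vector. So $\Rot(f)$ is the closed
convex hull of the rotation vectors of the ergodic measures of the flow.

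We use the neighborhood theorems for symplectic and Lagrangian submanifolds
\cite{ms} and the next two results.

\begin{fact}[Donaldson \cite{don}]\label{donaldson}
A closed connected symplectic manifold of dimension at least $4$ contains a
closed connected symplectic submanifold of codimension $2$ whose inclusion is
onto on fundamental groups.
\end{fact}

If $[\omega]$ is not rational, Donaldson's construction is applied to a nearby
rational form. The submanifolds obtained are approximately holomorphic, so
they are symplectic for $\omega$ too. By iteration, in every even dimension
$d$ with $2\le d<\dim M$ there is such a submanifold of $M$ whose normal
bundle is a sum of complex line bundles.

\begin{fact}[Gromov \cite{gromov}, Lees \cite{lees}]\label{gl}
Let $j:V\to W$ be a map from an $m$-manifold to a symplectic $2m$-manifold. If
$j^*[\omega]=0$ and $j^*TW\cong TV\otimes\mathbb C$, then $j$ is homotopic to a
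Lagrangian immersion.
\end{fact}

Let $\alpha=(1,2^{1/3},2^{2/3})$. For $k\in\Z^3\setminus\{0\}$, the number
$k\cdot\alpha$ is a non-zero algebraic integer whose two conjugates are
$O(|k|)$. Hence
\begin{equation}\label{dioph}
|k\cdot\alpha|\ge c|k|^{-2}.
\end{equation}
For $(q,p)\in\T^3\times\R^3$ we use the local linear coordinates given by
$$
q=s\alpha+(0,\theta),\quad \theta\in\R^2,\qquad I=\alpha\cdot p,\qquad (y_1,y_2)=(p_2,p_3).
$$
Then $p\cdot dq=I\,ds+y_1d\theta_1+y_2d\theta_2$, and a Hamiltonian $h$ gives
$\dot q_1=\dot s=h_I$ and $\dot\theta_j=h_{y_j}$. Our Hamiltonians also depend
on a real parameter $\zeta$, and we write $y=(y_1,y_2,\zeta)$. A gradient
$u_\theta$ is regarded as a vector of $\R^2\times\{0\}\subset\R^3$.

\begin{proposition}\label{aux}
Given $\kappa>0$, there are a smooth function $h(q,p,\zeta)$, equal to $I$ when
$|p|\ge\kappa$ or $|\zeta|\ge\kappa$, and a compact set
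$\Sigma\subset\{\zeta=0\}$ invariant under its flow, such that:
\begin{enumerate}
\item along each orbit outside $\Sigma$, the functions $q(t)-t\alpha$ (with $q$
lifted to $\R^3$) and $\int_0^t h_\zeta$ are bounded;
\item $h_\zeta=0$ on $\Sigma$, and $\Sigma$ contains exactly two stationary
points and no other closed orbit;
\item $\int h_I\,d\nu=1$ for every ergodic measure $\nu$ on $\Sigma$ other than
the two Dirac masses.
\end{enumerate}
\end{proposition}

These three properties survive the rescaling $h\mapsto a\,h(q,p/a,\zeta/a)$. So
it is enough to find $h$ equal to $I$ outside some compact set. This takes the
next four subsections, whose notation is not used afterwards.

\subsection{A first approximation}

Fix an even smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $[-1,1]$,
$\chi=0$ outside $(-2,2)$ and $|\chi'|\le2$. For $P=(E,Y)\in\R\times\R^3$ and
$\tau\in\R$ put
$$
\ep=\exp(-|Y|^{-2}),\quad \lambda=\exp(-|Y|^{-1}),\quad e=|E|+\ep,\quad
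\Gamma(\tau)=\operatorname{sign}(\tau)\exp(-|\tau|^{-1}),
$$
where $\ep$, $\lambda$ and $\Gamma$ vanish at the origin. The vector $P$ will
label the invariant tori.

In all estimates $Y$ is small, $|E|\le1$, $|\tau|\le1$ and $\delta>0$ is
arbitrarily small. Constants may depend on $\delta$ and on the order of the
derivative. For every $k$,
\begin{equation}\label{basic}
|Y|^{-k}+\lambda^{-k}\le C\ep^{-\delta},\qquad
|\Gamma^{(k)}|\le C|\Gamma|^{1-\delta}\le C\ep^{-\delta}(|\Gamma|+\ep),\qquad
\Gamma'\ge|\Gamma|.
\end{equation}
Also, if $|Z-Y|\le C|Y|^4$ and $|\tau'-\tau|\le C\ep^{1/5}$, then as $Y\to0$
\begin{equation}\label{slow}
\frac{\ep(Z)}{\ep(Y)}\to1,\qquad \frac{\lambda(Z)}{\lambda(Y)}\to1,\qquad
|\Gamma(\tau')-\Gamma(\tau)|=o(|\Gamma(\tau)|+\ep).
\end{equation}

Give a derivative $\partial^\beta$ in $(s,\theta,E,Y)$ the weight
$$
[\beta]=\tfrac12\beta_s+\tfrac14|\beta_\theta|+\beta_E .
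$$
Let $S^m$ be the class of smooth functions $\phi(q,P)$, defined for small
$Y\ne0$, such that
$$
|\partial^\beta\phi|\le C\ep^{-\delta}e^{m-[\beta]}\quad\text{for all }\beta,\delta .
$$
The class $\ep S^m$ is described by the same bounds with $\ep^{1-\delta}$ in
place of $\ep^{-\delta}$. The classes decrease as $m$ grows, and
$$
S^mS^{m'}\subset S^{m+m'},\qquad \ep S^m\subset S^{m+1}.
$$
We say that $\phi\in S^m$ on a set if the bounds hold at the points of that set.

Choose two points $q_+,q_-\in\T^3$, a small $a_0>0$ and a smooth function
$Q:\T^3\to[0,1]$ such that $\{Q\le a_0\}$ is the disjoint union of two
neighborhoods $B_\sigma$ of $q_\sigma$, $\sigma=\pm$, on which
$$
Q=\tfrac{\pi^2}2\,(s^2+|\theta|^4)
$$
in coordinates centered at $q_\sigma$. The exponents and the constant are
chosen so that
\begin{equation}\label{vol}
\operatorname{vol}\big(B_\sigma\cap\{Q\le a\}\big)=a,\qquad 0\le a\le a_0 .
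\end{equation}
Let $\tau_\sigma(I)=\sigma\log(1+\sigma I)$. Choose a smooth function $F(q,I)$
with $F=I$ for $|I|\ge1$, with $F_I>0$ except at the two points
$(q_\sigma,0)$, and with
$$
F=\sigma(1+\sigma I)Q+\Gamma(\tau_\sigma(I))\quad\text{on }B_\sigma\times[-\tfrac14,\tfrac14].
$$
The $I$-derivative of this formula is $Q+\Gamma'/(1+\sigma I)$. So $F$ is
obtained by extending the formula monotonically in $I$ and patching it with
$I$ by a partition of unity in $q$.

We will modify the profile $\Gamma$. For $m\ge0$, let $\mathcal G^m$ be the
class of pairs $g=(g_+,g_-)$ of smooth functions of $(\tau,Y)$, defined for
small $Y\neq0$, such that
\begin{itemize}
\item $g_\sigma$ is supported in $\{-2\ep\le\sigma\Gamma(\tau)\le2\lambda\}$;
\item $g_\sigma$ and all its derivatives are $O\big(\ep^{1-\delta}(|\Gamma(\tau)|+\ep)^m\big)$.
\end{itemize}
With $b(q)=\chi(4Q/a_0)$, put
$$
G_g(q,E,I,Y)=b(q)\,\chi(E/\lambda)\,g_\sigma(\tau_\sigma(I),Y)
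$$
for $(q,I)\in B_\sigma\times[-\frac14,\frac14]$, and $G_g=0$ elsewhere. All
derivatives of $G_g$ are $O(\ep^{1-\delta})$, so it extends smoothly by zero to
$Y=0$. Our first choice is
$$
g_+=g_-=g_0,\qquad g_0(\tau,Y)=\ep\,\tau\,\chi(\Gamma(\tau)/\ep).
$$
This pair belongs to $\mathcal G^0$. We also denote it by $g_0$, and we write
$G_0=G_{g_0}$. Finally, let
$$
w=Q+e,\qquad \mu=\chi(E/\lambda),\qquad \Omega=\{(q,P):\ Q\le10e,\ |E|\le3\lambda\}.
$$
On $\Omega$ we have $b=1$ and $e\le w\le11e$.

\begin{lemma}\label{first}
The equation
\begin{equation}\label{eqJ}
F(q,I)+G_0(q,E,I,Y)=E
\end{equation}
has a unique solution $I=J(q,P)$. It is continuous, it equals $E$ for
$|E|\ge1$, and for $P\ne0$ it is smooth with $J_E>0$. Let $D$ be the value of
$\partial_I(F+G_0)$ at $I=J$. Then:
\begin{enumerate}
\item $|\partial^\beta J|\le Cw^{-[\beta]-\delta}$, and on $\Omega$ we have
$J\in S^0$, $D\in S^1$ and $1/D\in S^{-1}$;
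\item if $q\in B_\sigma$, $|J|\le\frac14$, $|E|\le3\lambda$ and
$\sigma\Gamma(\tau_\sigma(J))\ge-4\ep$, then $(q,P)\in\Omega$;
\item $\partial_YJ\in\ep S^{-1}$, and $G_\gamma(q,E,J,Y)\in\ep S^m$ for
$\gamma\in\mathcal G^m$. These functions are supported in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the support of $g_0$ we have $|\tau\chi'|\le\frac12$. So on
$B_\sigma\times[-\frac14,\frac14]$,
$$
\partial_I(F+G_0)\ge Q+\tfrac45\big(\tfrac12\Gamma'+b\mu\,\ep\,\chi(\Gamma/\ep)\big).
$$
Outside these two regions $G_0=0$ and $F_I\ge c$. Thus $F+G_0$ is strictly
increasing in $I$, which gives existence, uniqueness and continuity. At a
solution outside the two regions we have $w\ge c$, since $a_0$ is small, and
the bounds on $J$ are clear.

At a solution inside them, (\ref{eqJ}) and the last inequality give
$|\Gamma|\le Cw$ and $Q+|E|\le CD$. We also have $\ep\le CD$. This is clear if
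$|E|\ge\lambda$, if $b\ne1$ or if $|\Gamma|\ge\ep$, and otherwise
$b\mu\chi(\Gamma/\ep)=1$. Hence $D\ge cw$. So for $P\ne0$ the function $J$ is
smooth and $J_E=(1-\partial_EG_0)/D>0$.

Freeze the value $w$ at such a solution, and regard $(F+G_0-E)/w$ as a function
of $(s/w^{1/2},\theta/w^{1/4},E/w,Y,I)$. By (\ref{basic}) and the weighted
homogeneity of $Q$, each of its derivatives is $O(w^{-\delta})$ at that point.
Its $I$-derivative is at least $c$. Implicit differentiation gives item 1.

Under the hypotheses of item 2, (\ref{eqJ}) gives $\frac34Q\le|E|+5\ep$, so
$Q\le 10e$. Item 3 follows from items 1 and 2, the chain rule and the identity
$\partial_YJ=-\partial_YG_0/D$.
\end{proof}

The next lemma contains the cancellation between $q_+$ and $q_-$.

\begin{lemma}\label{mean}
If $Y\ne0$, $|E|\le2\lambda$ and $\phi(\tau)$ is continuous and supported in
$\{|\Gamma|\le2\lambda\}$, then
\begin{equation}\label{coarea}
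\int_{B_\sigma}\frac{\phi(\tau_\sigma(J))}{D}\,dq=\int_{\{\sigma(E-\Gamma-\mu g_0)\ge0\}}\phi(\tau)\,d\tau .
\end{equation}
The mean value $A(E)=\int_{\T^3}J(q,E,Y)\,dq$ does not depend on $Y$. It is a
smooth increasing diffeomorphism of $\R$, and
\begin{equation}\label{mass}
\int_{\T^3}\frac{dq}{F_I(q,J(q,0))}=A'(0).
\end{equation}
\end{lemma}

\begin{proof}
Only values $Q\le C\lambda$ matter in (\ref{coarea}). There $b=1$, so $J$
depends on $q$ only through $Q$. Differentiating (\ref{eqJ}) gives
$\sigma(1+\sigma J)\,dQ+D\,dJ=0$, that is, $dQ/D=-\sigma\,d\tau$. The condition
$Q\ge0$ reads $\sigma(E-\Gamma-\mu g_0)\ge0$. So (\ref{coarea}) follows from
(\ref{vol}).

As $\Gamma+\mu g_0$ is strictly increasing, the two domains on the right of
(\ref{coarea}) are complementary half-lines. Since $g_0$ is odd in $\tau$,
$$
\partial_Y\int J\,dq=-\int_\R\partial_Y(\mu g_0)\,d\tau=0 .
$$
For $|E|>2\lambda$ we simply have $\partial_YJ=0$. So $A$ is independent of $Y$,
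including $Y=0$ by continuity. Computing with $Y\ne0$, we see that $A$ is
smooth, that $A'>0$, and that $A(E)=E$ for $|E|\ge1$.

Now take $Y=0$ and $E\ne0$, so that $A'(E)=\int dq/D$. By the same change of
variables, the part of this integral over $\{Q\le a\}$ is at most twice the
length of $\{\tau:|\Gamma(\tau)|\le|E|+2a\}$. This length tends to $0$ with
$(E,a)$. On $\{Q\ge a\}$ the integrand converges uniformly as $E\to0$. Letting
first $E$ and then $a$ tend to $0$ proves (\ref{mass}).
\end{proof}

\subsection{The cohomological equation}

For a smooth function $\phi$ on $\T^3$, let $\mathcal L\phi$ be the solution
with zero mean of $\partial_s\mathcal L\phi=\phi-\int\phi$. The operator
$\mathcal L$ commutes with derivatives in the parameters.

\begin{lemma}\label{cohom}
For each derivative $\partial^\beta$ in $(s,\theta)$ there is $N$ with the
following property. Suppose that $0<a\le2$, that $\phi$ is supported in a set
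of volume $O(a)$, and that $|\partial^{\beta'}\phi|\le a^{-[\beta']}$ for all
$\beta'$ of order at most $N$. Then
$$
|\partial^\beta\mathcal L\phi|\le Ca^{1/2-[\beta]-\delta}.
$$
In particular, if $\phi\in\ep S^{m}$ is supported in $\Omega$, then
$\mathcal L\phi\in\ep S^{m+1/2}$.
\end{lemma}

\begin{proof}
Put $\|k\|=\max(|k\cdot\alpha|^{1/2},|k_2|,|k_3|)$. Integration by parts gives
$$
|\widehat\phi(k)|\le Ca\,(1+a^{1/4}\|k\|)^{-N}.
$$
Let $R\ge\frac12$. If $\|k\|,\|l\|\le R$ and $|(k-l)\cdot\alpha|\le1$, then
$|k-l|\le CR$. So by (\ref{dioph}) the numbers $k\cdot\alpha$ with $\|k\|\le R$
are $cR^{-2}$-separated. They include $0$ and lie in $[-R^2,R^2]$, hence
$$
\sum_{0<\|k\|\le R}|k\cdot\alpha|^{-1}\le CR^2\log(2+R).
$$
The multiplier of $\partial^\beta$ is $O(\|k\|^{4[\beta]})$. Summing over the
shells given by $R=2^ja^{-1/4}$, $j\ge0$, with $N>4[\beta]+3$, we get the first
assertion. The second follows by taking $a=e$.
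\end{proof}

Let $u_0=\mathcal LJ$. It is smooth for $P\ne0$, it vanishes for $|E|\ge1$, and
$A(E)+\partial_su_0=J$.

\begin{lemma}\label{uzero}
We have $\partial_Y\partial_\theta u_0\in\ep S^{-3/4}$, and
\begin{equation}\label{estu}
|\partial^\beta\partial_\theta u_0|\le Ce^{1/4-[\beta]-\delta}
\end{equation}
for every non-trivial derivative $\partial^\beta$ in $(s,\theta,E)$. The
function $\partial_\theta u_0$ extends continuously to $P=0$. If $y^\sigma$ is
its value at $(q_\sigma,0)$, then
\begin{equation}\label{holder}
|\partial_\theta u_0(q,P)-y^\sigma|\le Cw^{1/4-\delta}\quad\text{for }q\in B_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from lemmas \ref{first} and \ref{cohom}.

To prove (\ref{estu}), fix $P$ and let $j=\beta_E$. Split $\partial_E^jJ$ by the
partition of unity formed by $\chi(Q/e)$ and the differences
$\chi(Q/2^ie)-\chi(Q/2^{i-1}e)$, stopping as soon as $2^ie\ge1$. On the $i$-th
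piece $w$ is comparable to $a=2^ie$. By lemmas \ref{first} and \ref{cohom},
this piece contributes at most $Ca^{1/4-[\beta]-\delta}$. The exponent is
negative, so the sum is dominated by $a=e$.

Now let $e(P)\le a\le1$. Integrate these bounds from $(E,Y)$ to $(a,Y)$, and
then radially to $(a,0)$. We get
$$
|\partial_\theta u_0(q,P)-\partial_\theta u_0(q,a,0)|\le Ca^{1/4-\delta},
$$
first for $Y\ne0$ and then for all $P\neq0$ by continuity. This gives the
extension to $P=0$. For (\ref{holder}) we may assume $w\le1$ and take $a=w$. The
points $q$ and $q_\sigma$ differ by $O(a^{1/2})$ in $s$ and by $O(a^{1/4})$ in
$\theta$. So by (\ref{estu}) the values of $\partial_\theta u_0(\cdot,a,0)$ at
these points differ by $O(a^{1/4-\delta})$.
\end{proof}

\subsection{A solution to infinite order}

Call a pair $(v,g)$ admissible if $g-g_0\in\mathcal G^{1/4}$,
$v\in\ep S^{-1/4}$, $v=0$ for $|E|\ge3\lambda$, and $v_s$ is supported in
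$\Omega$. Then $|v_s|,|v_\theta|\le\ep^{1/5}$ for small $Y$.

Multiplying $g$ by a cutoff equal to $1$ near $Y=0$, we regard it as defined
for all $Y$ and supported in a small ball $|Y|\le r_0$. We define the smooth
function
$$
\mathcal H_g(q,E,I,y)=F(q,I)+G_g(q,E,I,y-y^\sigma)\quad\text{for }q\in B_\sigma,
$$
with $\mathcal H_g=F$ for the other $q$. With $u=u_0+v$, the error in the
Hamilton--Jacobi equation is
$$
R[v,g](q,P)=\mathcal H_g\big(q,E,A(E)+u_s,Y+u_\theta\big)-E .
$$
Note that $A(E)+u_s=J+v_s$. For $q\in B_\sigma$ we write $Z=Y+u_\theta-y^\sigma$.
By lemma \ref{uzero},
\begin{equation}\label{ZY}
Z-Y\in S^{1/4}\quad\text{and}\quad|Z-Y|\le C\lambda^{1/5}\qquad\text{on }\Omega .
\end{equation}

\begin{lemma}\label{local}
If $(v,g)$ is admissible and $Y$ is small, then $R[v,g]$ vanishes outside
$\Omega$.
\end{lemma}

\begin{proof}
Suppose that $G_g(q,E,I,Z)\ne0$, where $q\in B_\sigma$ and $I=J+v_s$. Then
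$|Z|\le r_0$, and both $|E|$ and $|\Gamma(\tau_\sigma(I))|$ are at most
$2\lambda(Z)$. Since $|I-J|\le\ep^{1/5}$, we have $|J|\le\frac14$, and
(\ref{eqJ}) gives $w\le C(\lambda(Z)+\lambda(Y))$. By (\ref{holder}),
$$
|Z-Y|\le C\big(\lambda(Z)+\lambda(Y)\big)^{1/5},
$$
where $C$ depends neither on $r_0$ nor on $(v,g)$. If $r_0$ is small, the right
side is at most $\max(|Y|,|Z|)^4$. Thus $|Z|\le2|Y|$ and (\ref{slow}) applies.

The support condition on $g_\sigma$ now gives $|E|\le3\lambda(Y)$ and
$\sigma\Gamma(\tau_\sigma(J))\ge-4\ep(Y)$. So $(q,P)\in\Omega$ by lemma
\ref{first}. Hence outside $\Omega$ the functions $v_s$, $G_g(q,E,I,Z)$ and
$G_0(q,E,J,Y)$ all vanish, and $R[v,g]=F(q,J)-E=0$.
\end{proof}

In view of (\ref{ZY}), the cutoff of $g$ has no effect on $R[v,g]$ for small
$Y$.

For $m\ge\frac14$, a correction of order $m$ is a pair $(v',\gamma)$ such that
$\gamma\in\mathcal G^m$, $v'\in\ep S^{m-1/2}$, $v'=0$ for $|E|\ge3\lambda$, and
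$v'_s$ is supported in $\Omega$. Adding a correction preserves admissibility.

\begin{lemma}\label{expand}
We have $R[0,g_0]\in\ep S^{1/4}$. If $(v,g)$ is admissible and $(v',\gamma)$ is
a correction of order $m$, then
$$
R[v+v',g+\gamma]-R[v,g]-Dv'_s-G_\gamma(q,E,J,Y)\in\ep S^{m+1/4}.
$$
\end{lemma}

\begin{proof}
All terms vanish outside $\Omega$, so we work on $\Omega$ and omit the
arguments $q,E$. Consider pairs of functions $(\hat I,\hat Z)$ with
$$
\hat I-J\in\ep S^{-3/4}\subset S^{1/4},\qquad \hat Z-Y\in S^{1/4},\qquad|\hat Z-Y|\le C\lambda^{1/5}.
$$
These conditions hold for $(J,Y)$, for the arguments given by any admissible
pair, and uniformly on the segments between them. By (\ref{slow}),
$\ep(\hat Z)$ is comparable to $\ep$ and $|\Gamma(\tau_\sigma(\hat I))|\le Ce$.
So by the chain rule, every $I$-derivative of $F$ evaluated at $\hat I$ is in
$S^1$. Likewise, for $\gamma'\in\mathcal G^{m'}$, every $(I,Z)$-derivative of
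$G_{\gamma'}$ evaluated at $(\hat I,\hat Z)$ is in $\ep S^{m'}$.

Integrating first derivatives along segments, we get
\begin{align*}
R[0,g_0]=G_0(J,Z)-G_0(J,Y)&\in\ep S^0\cdot S^{1/4},\\
G_\gamma(\hat I,\hat Z)-G_\gamma(J,Y)&\in\ep S^m\cdot S^{1/4},\\
\partial_I(F+G_g)(\hat I,\hat Z)-D&\in S^1\cdot\ep S^{-3/4}+\ep S^0\cdot S^{1/4}+\ep S^{1/4}\subset\ep S^{1/4}.
\end{align*}
In the last line the three terms come from the changes in $I$, in $Z$ and in
$g$. The first line is the first assertion, and the second line handles the
term containing $\gamma$.

It remains to consider the increment of $F+G_g$ when $(v'_s,v'_\theta)$ is added
to its arguments. It is an average of expressions
$$
\partial_I(F+G_g)(\hat I,\hat Z)\,v'_s+\partial_ZG_g(\hat I,\hat Z)\cdot v'_\theta .
$$
Here $v'_s\in\ep S^{m-1}\subset S^m$ and
$v'_\theta\in\ep S^{m-3/4}\subset S^{m+1/4}$. So this increment equals $Dv'_s$
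modulo $\ep S^{m+1/4}$.
\end{proof}

\begin{lemma}\label{solve}
If $m\ge\frac14$ and $R\in\ep S^m$ is supported in $\Omega$, there is a
correction $(v',\gamma)$ of order $m$ such that
$$
R+Dv'_s+G_\gamma(q,E,J,Y)\in\ep S^N\quad\text{for every }N .
$$
\end{lemma}

\begin{proof}
Let $R_1=\chi(2E/\lambda)R$. On the support of $R-R_1$ we have $e\ge\lambda/2$,
so by (\ref{basic}) this difference is in every $\ep S^N$. The function
$$
c(E,Y)=\int_{\T^3}\frac{R_1}D\,dq
$$
is supported in $|E|\le\lambda$. It belongs to $\ep S^m$, because the sections
of $\Omega$ have volume at most $20e$. Using a partition of unity in $E/\ep$,
write $c=c_++c_-$, with $c_\sigma\in\ep S^m$ supported in
$\{-\ep\le\sigma E\le\lambda\}$. Define
$$
\gamma_\sigma(\tau,Y)=-\sigma\,\partial_\tau\Big[c_\sigma\big(\Gamma(\tau)+g_0(\tau,Y),Y\big)\Big].
$$
The functions $\Gamma$ and $g_0$ have the same sign, $|g_0|\le\ep$, and all
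derivatives of $\Gamma+g_0$ are $O(\ep^{-\delta}(|\Gamma|+\ep))$. Hence
$\gamma\in\mathcal G^m$.

The common endpoint of the half-lines in (\ref{coarea}) solves $\Gamma+g_0=E$.
Indeed, either $\mu=1$, or $|E|\ge\lambda$ and $g_0$ vanishes at that point.
Therefore
$$
\int_{\T^3}\frac{G_\gamma(q,E,J,Y)}D\,dq=-\mu\,(c_++c_-)=-c .
$$
So $\phi=(R_1+G_\gamma(q,E,J,Y))/D$ has zero mean. It lies in $\ep S^{m-1}$ and
is supported in $\Omega$. By lemma \ref{cohom}, $v'=-\mathcal L\phi$ belongs to
$\ep S^{m-1/2}$, and $v'_s=-\phi$.
\end{proof}

\begin{lemma}\label{borel}
There is an admissible pair $(v,g)$ with $R[v,g]\in\ep S^N$ for every $N$.
\end{lemma}

\begin{proof}
Start from $(0,g_0)$. The last three lemmas give corrections $(v_k,\gamma_k)$
of order $k/4$, $k\ge1$, such that the error after adding those with $k<n$ is
in $\ep S^{n/4}$. We sum them by Borel's method:
$$
(v,g)=(0,g_0)+\sum_{k\ge1}\chi(|Y|/r_k)\,(v_k,\gamma_k).
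$$
The derivatives of the cutoffs are bounded by powers of $|Y|^{-1}$, uniformly
in $r_k$. So we can choose $r_k\to0$ in such a way that the $k$-th term
satisfies the bounds of its class, for derivatives of order at most $k$, with
$\delta=1/k$ and $C=2^{-k}$. The tail over $k\ge n$ is then a correction of
order $n/4$. The earlier cutoffs equal $1$ near $Y=0$. So lemma \ref{expand}
gives $R[v,g]\in\ep S^{n/4}$ for every $n$.
\end{proof}

\subsection{Proof of proposition \ref{aux}}

Let $(v,g)$ be given by lemma \ref{borel}, and put $u=u_0+v$ and $R=R[v,g]$.
The function $u$ is smooth for $P\ne0$, and $u_s$, $u_\theta$ extend
continuously to $P=0$.

\medskip
\noindent{\bf Step 1:} We arrange that $u$ is defined for all $P\ne0$, vanishes
for large $P$, and satisfies
\begin{equation}\label{twist}
\|\partial_Yu_\theta\|\le\tfrac12,\qquad A'+u_{sE}>2\,|\partial_Yu_s|\,|u_{\theta E}| .
\end{equation}

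First let $Y$ be small. The first inequality holds because
$\partial_Yu_\theta\in\ep S^{-3/4}$. Outside $\Omega$, the second one reads
$J_E>0$. On $\Omega$ we have $A'+u_{sE}=J_E+v_{sE}$ and $J_E\ge c\,\ep^\delta/e$.
Moreover
$$
v_{sE}\in\ep S^{-7/4},\qquad\partial_Yu_s\in\ep S^{-1},\qquad u_{\theta E}\in S^{-3/4}.
$$
So $v_{sE}$ and the right side are $O(\ep^{1/4-\delta}/e)$. Thus (\ref{twist})
holds on some ball $|Y|\le r$.

Let $\psi$ be a smooth radial $1$-Lipschitz map of $\R^3$ into this ball that
is the identity near $0$, vanishes only at $0$, and is a constant multiple of
$Y/|Y|$ for large $Y$. Replace $u$ by
$$
\chi(|Y|/L)\,u(q,E,\psi(Y))
$$
with $L$ large. This changes nothing near $Y=0$, and (\ref{twist}) is preserved
for $|Y|\le L$. For $|Y|\ge L$, the $Y$-derivatives in (\ref{twist}) are
$O(1/L)$ and $u_{\theta E}$ is bounded. There $A'+u_{sE}$ is a convex
combination of two functions with positive lower bounds independent of $L$. So
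(\ref{twist}) holds everywhere.

\medskip
\noindent{\bf Step 2:} The map
$$
\Phi(q,E,Y)=(q,I,y)=\big(q,\ A(E)+u_s,\ Y+u_\theta\big)
$$
is a homeomorphism of $\T^3\times\R^4$, and a local diffeomorphism where
$P\ne0$.

By (\ref{twist}), $Y\mapsto u_\theta$ is $\frac12$-Lipschitz. So
$\Phi_1(q,E,Y)=(q,E,Y+u_\theta)$ is a homeomorphism, and a local diffeomorphism
where $P\ne0$. At fixed $(q,y)$, the component $I$ is a continuous function of
$E$, equal to $E$ for $|E|\ge1$. Where $P\ne0$ its derivative is
$$
A'+u_{sE}-\partial_Yu_s\,(\mathrm{Id}+\partial_Yu_\theta)^{-1}u_{\theta E}>0 .
$$
This proves the claim.

Let $\mathcal E$ be the $E$-component of $\Phi^{-1}$, and define
$$
h=A\circ\mathcal E,\qquad\Sigma=\Phi(\T^3\times\{0\}).
$$
Then $h$ is continuous, smooth outside $\Sigma$, and equal to $I$ outside a
compact set.

\medskip
\noindent{\bf Step 3:} The function $h$ is smooth near $\Sigma$.

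For small $Y\neq0$, each derivative of $\Phi_1^{-1}$ is
$O(\ep^{-\delta}e^{-N})$ for some $N$. By lemma \ref{borel}, the function
$\widetilde R=R\circ\Phi_1^{-1}$ and all its derivatives are therefore
$O(\ep^{1/2})$. So they tend to $0$ at the closed set $\Phi_1(\{Y=0\})$. By the
mean value theorem, $\widetilde R$ is smooth across this set and vanishes on it
to infinite order.

Near $\Sigma$, the continuous function $\mathcal E(q,I,y)$ solves the smooth
equation
$$
\mathcal H_g(q,\mathcal E,I,y)-\widetilde R(q,\mathcal E,y)-\mathcal E=0 .
$$
On $\Sigma$ we have $\mathcal E=0$, $\partial_E\mathcal H_g=0$ and
$\partial_E\widetilde R=0$. So $\mathcal E$ is smooth by the implicit function
theorem.

\medskip
\noindent{\bf Step 4:} We describe the flow.

For $P\ne0$, the torus $\Phi(\T^3\times\{P\})$ lies in a slice
$\zeta=\text{const}$ and is the graph of a closed $1$-form. It is invariant,
because
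$$
h\big(q,A(E)+u_s,Y+u_\theta\big)=A(E).
$$
Differentiating this identity in $E$ and in $Y$, we find that along orbits
$$
A'(E)(\dot s-1)=-\frac d{dt}u_E,\qquad
\dot\theta_j=-\frac d{dt}u_{Y_j}\ \ (j=1,2),\qquad
h_\zeta=-\frac d{dt}u_{Y_3}.
$$
This proves item 1. The complement $\Sigma$ of these tori is also invariant.

Near a point $P=(E,0)$ with $E\ne0$ we have $v=0$ and $G_0=0$. So $h=A\circ F$
near the corresponding torus. Letting $E\to0$, we get $dh=d(A\circ F)$ at all
points of $\Sigma$. Thus on $\Sigma$, which is a continuous graph over $\T^3$,
$$
h_\zeta=0,\qquad \dot q=h_I\,\alpha,\qquad h_I=A'(0)\,F_I(q,J(q,0)).
$$
The speed $h_I$ is positive except over $q_+$ and $q_-$. Over these points
$J=0$ and $dF=0$, so they give stationary points. Since lines of direction
$\alpha$ do not close up, item 2 follows.

An ergodic measure $\nu$ as in item 3 gives no mass to the stationary points.
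The projection of $h_I\nu$ to $\T^3$ annihilates all derivatives
$\partial_s\phi$, so it is a multiple of $dq$. By (\ref{mass}),
$\int dq/h_I=1$. Hence $\nu$ projects to $dq/h_I$ and $\int h_I\,d\nu=1$.
\hfill$\Box$

\subsection{Isolating an energy level}

\begin{proposition}\label{isolate}
Let $W\subset M$ be a closed symplectic submanifold whose normal bundle is a
sum of $r\ge3$ complex line bundles. Suppose that these are trivial near the
closure of an open set $U\subset W$. Let $K_1,\dots,K_k$ be smooth functions
with compact support in $U$, and put $Z_i=K_i^{-1}(0)\cap\supp K_i$.

Then there are a Hamiltonian $H$ on $M$ and, for each $i$, two embeddings of
$Z_i$ in $M$, homotopic to the inclusion, that conjugate the flow of $K_i$ to
that of $H$. The $2k$ images are disjoint. Every closed orbit of $H$ outside
them is contractible, and every ergodic measure not carried by them has
rotation vector $0$.
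\end{proposition}

\begin{proof}
Choose unitary connections $\vartheta_j$ on the line bundles that are trivial
over $U$, and let $p_j=\pi|z_j|^2$ on the $j$-th summand. A neighborhood of $W$
is symplectomorphic to $N=\{p_1+\dots+p_r<a\}$ with the form
$\omega|_W+\sum d(p_j\vartheta_j)$. The function $p_j$ generates the rotation
of the $j$-th summand. Over $U$ the form is that of the product
$U\times\mathbb C^r$. There we write $x$ for the point of $U$,
$p=(p_1,p_2,p_3)$, $q$ for the conjugate angles, and $p_*=\sum_{j>3}p_j$.

Let $H_0$ be a function of $p_1,\dots,p_r$, compactly supported in $N$ and
equal to $I=\alpha\cdot p$ where $\sum p_j\le a/2$. Its non-constant orbits
stay in the fibers of $N$. Choose points $p^1,\dots,p^k$ and $\kappa>0$ so that
the sets
$$
N_i=\{x\in U,\ |p-p^i|<3\kappa,\ p_*<3\kappa\}
$$
are disjoint and contained in $\{p_1p_2p_3>0,\ \sum p_j<a/2\}$. Let $h$ and
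$\Sigma$ be given by proposition \ref{aux}.

Replacing $K_i$ by $\kappa\tanh(K_i/\kappa)$ changes neither $Z_i$ nor the flow
on it, so we assume $|K_i|<\kappa$. Choose a smooth $\zeta_0\ge0$ on $W$ that
vanishes near the supports of all $K_i$ and equals $\kappa$ outside a compact
subset of $U$. On $N_i$ put
$$
\bar p=p-p^i-(K_i(x),0,0),\qquad\zeta=K_i(x)^2+\zeta_0(x)+p_*,
$$
$$
H=h(q,\bar p,\zeta)+\alpha\cdot p^i+K_i(x).
$$
This equals $H_0$ outside a compact subset of $N_i$, and we set $H=H_0$ outside
the sets $N_i$. Each $N_i$ is invariant, and only the orbits in these sets need
to be examined.

On $N_i$ the functions $K_i$, $\zeta_0$ and $p_*$ Poisson commute with each
other and with $q$ and $p$. So they are first integrals, and
$(q,\bar p,\zeta)$ follows the flow of $h$. Moreover
$$
\dot x=(1-h_I+2K_ih_\zeta)\,X_{K_i}+h_\zeta\,X_{\zeta_0}.
$$
The two vector fields commute. So the path $x([0,t])$ is homotopic, with fixed
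endpoints, to an orbit segment of $X_{K_i}$ followed by one of $X_{\zeta_0}$,
with durations
$$
t_1=\int_0^t(1-h_I+2K_ih_\zeta),\qquad t_2=\int_0^th_\zeta .
$$
Since $N$ retracts to $W$, the integral of a closed $1$-form along the orbit of
$H$ is $O(1+|t_1|+|t_2|)$.

If $(q,\bar p,\zeta)\notin\Sigma$, item 1 of proposition \ref{aux} shows that
$t_1$ and $t_2$ are bounded. It also shows that the orbit is not closed, since
no positive multiple of $\alpha$ is in $\Z^3$.

If $(q,\bar p,\zeta)\in\Sigma$, then $K_i=\zeta_0=p_*=0$ and $h_\zeta=0$. Over
the non-stationary points of $\Sigma$ there is no closed orbit. For an ergodic
measure carried by them, item 3 and Birkhoff's theorem give $t_1=o(t)$ almost
everywhere, so its rotation vector is $0$.

Over each of the two stationary points we have $h_I=0$, so $\dot x=X_{K_i}$ and
the other coordinates are constant. This gives the two copies of $Z_i$. The
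remaining points over them lie outside $\supp K_i$ and are stationary.
\end{proof}

\section{Proof of theorem \ref{teo2}}

By fact \ref{donaldson}, there is a connected symplectic surface $W\subset M$
such that $H_1(W;\Z)\to H_1(M;\Z)$ is onto. As $\dim M\ge8$, its normal bundle
is a sum of at least three line bundles.

Every non-zero class in $H_1(W;\Z)$ is a multiple of the class of a simple
closed curve. So $v_i=t_i[c_i]$ for a simple closed curve $c_i\subset W$ and a
real number $t_i\ne0$. Let $U$ be the complement of a small closed disk that
misses all these curves. Complex line bundles are trivial near $\overline U$.

Near $c_i$ take symplectic coordinates $(x_1,x_2)\in\R/\Z\times(-a,a)$ with
$c_i=\{x_2=0\}$, in which $x_2$ generates the translation along $c_i$. Put
$$
K_i=t_i\,x_2\,\phi(x_2),
$$
where $\phi\ge0$ has small support and $\phi(0)=1$. At a zero of $\phi$ we also
have $\phi'=0$. So $Z_i$ consists of stationary points and of the closed orbit
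$c_i$, whose rotation vector is $v_i$.

The Hamiltonian given by proposition \ref{isolate} has two copies of each
$c_i$ and no other non-contractible closed orbit. All its other ergodic
measures have rotation vector $0$. Taking the convex hull proves the theorem.

\section{Proof of theorem \ref{teo1}}

We may assume that $H_1(M;\R)$ has dimension $l\ge1$. By fact
\ref{donaldson}, there is a connected symplectic submanifold $W$ of dimension
$6$ such that $\pi_1(W)\to\pi_1(M)$ is onto. As $\dim M\ge12$, its normal bundle
is a sum of at least three line bundles. Choose loops in $W$ whose classes
$a_1,\dots,a_l$ form a basis of $H_1(M;\R)$, and declare this basis
orthonormal.

Let $S$ be an orientable convex cocompact hyperbolic surface whose fundamental
group is free on generators $g_1,\dots,g_{2l}$. Take a map $S\times\R\to W$
that sends $g_i$ and $g_{l+i}$ to loops in the classes $a_i$ and $-a_i$.

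The manifold $S\times\R$ is an open regular neighborhood of a graph. So fact
\ref{gl} applies, and we may assume that the map is a Lagrangian immersion.
After a small perturbation it has finitely many double points near the graph,
and we move the graph off them. Shrinking $S\times\R$ into a thin neighborhood
of the graph, we obtain a Lagrangian embedding in the same homotopy class.

Let $\eta$ be a closed $1$-form on $M$, with values in $H_1(M;\R)$, whose
integral along any loop is the class of that loop. We also write $\eta$ for its
restriction to $S\times\{0\}$. The next lemma uses a steering argument of the
kind found in \cite{mz2}.

\begin{lemma}\label{rays}
If $T>0$ is large, there is a compact set $\Lambda$ of unit covectors of $S$,
forward invariant under the geodesic flow, such that:
\begin{enumerate}
\item every invariant measure on $\Lambda$ has rotation vector in $\Delta/T$;
\item for each $v\in\Delta/T$ there is a geodesic ray $c$ in $\Lambda$ for which
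$\int_{c([0,t])}\eta-tv$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point $o$ of the hyperbolic plane in the convex hull of the limit set of
$\pi_1(S)$, and let $L=\max_id(o,g_io)$. Take $T$ so large that
$L|v|\le1/(2\sqrt l)$ for all $v\in\Delta/T$.

Given such a $v$, we build positive words $w_n$ in the generators, starting
with the empty word. Let
$$
\xi_n=[w_n]-d(o,w_no)\,v\in H_1(M;\R).
$$
Choose a generator $g$ with $\langle\xi_n,[g]\rangle\le-|\xi_n|/\sqrt l$, and
put $w_{n+1}=w_ng$. Then
$$
|\xi_{n+1}|^2\le|\xi_n|^2-|\xi_n|/\sqrt l+4,\qquad|\xi_{n+1}-\xi_n|\le2 .
$$
So $|\xi_n|\le4\sqrt l+2$ for all $n$.

Positive words are reduced and the group is convex cocompact. So the points
$w_no$ form a quasi-geodesic, with constants independent of $v$. It lies at
uniformly bounded Hausdorff distance from a geodesic ray $c$ that starts at $o$
and stays in the convex hull. The lift of $\eta$ is bounded on the convex hull.
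Hence
$$
\Big|\int_{c([0,t])}\eta-tv\Big|\le C\quad\text{for all }t\ge0,
$$
with $C$ independent of $v$.

Let $\Lambda$ be the closure of the set of unit covectors along the projections
of all these rays. It is compact and forward invariant, and item 2 holds. The
integral of $\eta$ along any orbit segment of length $t$ in $\Lambda$ is within
$2C$ of $t\Delta/T$. Since $\Delta$ is compact and convex, integrating against
an invariant measure and letting $t\to\infty$ gives item 1.
\end{proof}

By the Lagrangian neighborhood theorem, $W$ contains a small open disk bundle
$U\subset T^*S\times T^*\R$ over $S'\times(-1,1)$, where $S'$ is a bounded
regular neighborhood of the convex core of $S$. It also contains a slightly
larger set of the same kind. That set has the homotopy type of a graph, so
complex line bundles are trivial near $\overline U$.

Write $(\xi,x,x')$ for a point of $T^*S\times T^*\R$, with $x'$ the momentum
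conjugate to $x$. Choose $a>0$ so small that $a\Lambda\times\{(0,0)\}\subset U$.
Let $\psi\ge0$ be a smooth function on $T^*S$ whose zero set is exactly
$a\Lambda$. Choose smooth cutoffs $\phi_1(\xi)$ and $\phi_2(x,x')$ with values
in $[0,1]$, such that $\phi_1=1$ near $a\Lambda$, $\phi_2(0,0)=1$, and
$\phi=\phi_1\phi_2$ has compact support in $U$. Define
$$
K_0=\frac{|\xi|^2-a^2}{2a}+x'\psi(\xi),\qquad K=T\phi\,K_0 .
$$

The points where $\phi=0$ are stationary for $K$. At the other points of
$K^{-1}(0)$ we have $K_0=0$, so
$$
X_K=T\phi\,X_{K_0}\quad\text{and}\quad\dot x=T\phi\,\psi\ge0 .
$$
Let $\nu$ be an ergodic measure on $K^{-1}(0)\cap\{\phi>0\}$. As $x$ is bounded
there, $\int\dot x\,d\nu=0$. So $\xi\in a\Lambda$ almost everywhere. At such
points $\psi=0$ and $d\psi=0$. Thus $(x,x')$ is constant, and $\xi$ follows the
geodesic flow with the constant speed $T\phi_2(x,x')\in(0,T]$. By lemma
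\ref{rays}, the rotation vector of $\nu$ lies in $\phi_2(x,x')\Delta$. This set
is contained in $\Delta$, because $\Delta$ is convex and contains $0$.

Conversely, take $(x,x')=(0,0)$ and the rays of item 2 of the lemma. They give,
for each $v\in\Delta$, an orbit in $K^{-1}(0)\cap\supp K$ along which the
integral of $\eta$ up to time $t\ge0$ is $tv+O(1)$.

Now apply proposition \ref{isolate} with $k=1$ and $K_1=K$, and let $f$ be the
time one map of $H$. Every ergodic measure of the flow has rotation vector in
$\Delta$, so $\Rot(f)\subset\Delta$. Each $v\in\Delta$ is realized by an orbit
as in the statement. Any limit of the empirical measures of this orbit is
invariant and has rotation vector $v$. So $\Rot(f)=\Delta$, and theorem
\ref{teo1} is proved.

\end{document}
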